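\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.78]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\title{Heteroclinic travelling waves for arbitrary conservative shocks\\ in FPU-type chains}
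\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Rademacher proved that every front in an FPU-type chain corresponds to an energy conserving shock of the p-system. For convex potentials they also showed that such a shock is realised by a monotone front if it is supersonic and satisfies an area condition. We show that neither hypothesis is an obstruction to fronts. Given any smooth potential and any moving conservative shock, the potential can be changed outside an arbitrarily large interval so that the shock is realised by infinitely many fronts. Convexity of the potential and a concave-convex shape of the force can be retained. In particular, there is a convex polynomial potential whose force has a single turning point and which carries a subsonic front. For strictly convex potentials we further prove that the area condition alone is necessary and sufficient for a monotone front, that this front is unique, and that every other front overshoots both asymptotic states.
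\end{abstract}

\noindent Keywords: \emph{Fermi-Pasta-Ulam chain}, \emph{heteroclinic travelling waves}, \emph{conservative shocks}, \emph{subsonic fronts}

\smallskip\noindent MSC: 37K60, 34K16, 70F45, 74J30

\section{Introduction}

An FPU-type chain is an infinite row of unit masses in which neighbours interact through a potential $\Phi$. The distances $r_j$ and velocities $v_j$, $j\in\Z$, evolve by
\begin{equation}\label{e:FPU}
\dot r_j=v_{j+1}-v_j,\qquad \dot v_j=\Phi'(r_j)-\Phi'(r_{j-1}).
\end{equation}
A \emph{front} is a solution $r_j=R(j-\sigma t)$, $v_j=V(j-\sigma t)$ with speed $\sigma\neq0$ whose profiles converge at $\pm\infty$ to constant states $(r_\pm,v_\pm)$ with $r_-\ne r_+$. We call it monotone if $R$ is monotone.

Herrmann and Rademacher \cite{HR10b} showed that the data of a front satisfy
\begin{equation}\label{e:jump}
\sigma\jump{r}+\jump{v}=0,\qquad \sigma\jump{v}+\jump{\Phi'(r)}=0,\qquad \sigma\jump{\tfrac12v^2+\Phi(r)}+\jump{\Phi'(r)v}=0,
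\end{equation}
where $\jump{\cdot}$ denotes the jump from the left to the right state. These are the jump conditions for mass, momentum and energy in the p-system. By a \emph{conservative shock} we always mean a solution of \eqref{e:jump} with $\sigma\ne0$ and $r_-\neq r_+$, and a front \emph{realises} the shock that has its speed and asymptotic states. The shock is \emph{supersonic} if $\sigma^2>\Phi''(r_\pm)$ for both signs and \emph{subsonic} if $\sigma^2<\Phi''(r_\pm)$ for both signs. It satisfies the \emph{area condition} if
\[
\Psi(r):=\Phi(r_-)+\Phi'(r_-)(r-r_-)+\tfrac12\sigma^2(r-r_-)^2-\Phi(r)
\]
is positive for all $r$ strictly between $r_-$ and $r_+$.

Fronts of small amplitude were found by Iooss \cite{Ioo00}. They bifurcate from convex-concave turning points of $\Phi'$, but not from concave-convex ones. The main theorem of \cite{HR10b} removes the smallness: for convex $\Phi$, every supersonic conservative shock with area condition is realised by a monotone front. Herrmann \cite{Her11} extended the variational proof to non-convex potentials, again for supersonic shocks and assuming $\Psi>0$ on $\R\setminus\{r_\pm\}$. Numerical studies of these waves can be found in \cite{HR10a,VT24}.

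For all other conservative shocks the evidence has been negative. Subsonic shocks did not appear in the simulations of \cite{HR10a}, and action minimising fronts cannot exist if $\Psi$ takes negative values \cite{HR10b,Her11}. Accordingly, it is suggested in \cite{HR10b} that for forces with one turning point only supersonic shocks are realised by (dynamically stable) fronts.

\medskip
Our main result says that, as far as existence is concerned, \eqref{e:jump} is the only necessary condition that can be read off from the potential on a bounded interval. Throughout, smooth means $C^\infty$, and $\Phi'$ is \emph{strictly concave-convex} if $\Phi''$ strictly decreases to the left of some point and strictly increases to the right of it.

\begin{theorem}\label{t:main}
Let $\Phi$ be smooth, let a conservative shock be given, and let $I$ be any compact interval containing $r_\pm$. Then there is a smooth potential $\widetilde\Phi$ with $\widetilde\Phi=\Phi$ on $I$ for which the shock is realised by infinitely many fronts, no two of which are shifts of each other. Moreover, $\widetilde\Phi$ can be chosen to inherit from $\Phi$ all of the following properties that hold:
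\begin{enumerate}
\item $\Phi''\ge0$, or $\Phi''>0$, on $\R$;
\item $\Phi'$ is strictly concave-convex;
\item $\Phi$ is even and $r_-=-r_+$.
\end{enumerate}
\end{theorem}

The shock may be subsonic, sonic, supersonic, compressive or a rarefaction shock, and the area condition may fail. The fronts converge exponentially to their asymptotic states, so they carry no ripples at infinity. They are not an artefact of non-analytic potentials.

\begin{corollary}\label{c:poly}
There is an even polynomial $\Phi$ with $\Phi''>0$ on $\R$ and $r\,\Phi'''(r)>0$ for $r\ne0$ such that \eqref{e:FPU} has a subsonic front.
\end{corollary}

The second theorem identifies the exact role of the area condition. It also shows that the behaviour of the potential far from $r_\pm$ has to enter Theorem~\ref{t:main}.

\begin{theorem}\label{t:mono}
Let $\Phi\in C^2(\R)$ be strictly convex and let a conservative shock be given.
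\begin{enumerate}
\item The shock is realised by a monotone front if and only if it satisfies the area condition.
\item The monotone front is unique up to shifts.
\item If the shock is realised by a non-monotone front, then $\inf R<\min\{r_-,r_+\}$ and $\sup R>\max\{r_-,r_+\}$. Moreover, $\Psi$ takes negative values both below $\min\{r_-,r_+\}$ and above $\max\{r_-,r_+\}$.
\end{enumerate}
\end{theorem}

For strictly convex potentials and forces with one turning point we obtain the following picture.
\begin{enumerate}
\item If $\Phi'$ is strictly convex-concave, then $\Psi>0$ on $\R\setminus\{r_\pm\}$. Each conservative shock is then realised by exactly one front up to shifts.
\item If $\Phi'$ is strictly concave-convex, then $\Psi<0$ on $\R\setminus\{r_\pm\}$ and there is no monotone front. Yet each conservative shock is realised after a change of $\Phi$ far away that creates no further turning point.
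\end{enumerate}
We stress that the potential in Theorem~\ref{t:main} is constructed. We do not decide whether, say, the unmodified chain with $\Phi(r)=\tfrac12r^2+\tfrac14r^4$ has fronts, and we make no claim about stability.

Adapting a lattice potential to a desired wave is an old idea; see the inverse method in \cite{FZK99}, which starts from a prescribed profile. Here the potential is prescribed on $I$ instead. Oscillatory waves near a collision of eigenvalues, in general with small periodic tails, are constructed in \cite{IJ05}, and multi-bump solitary waves are obtained with computer assistance in \cite{AK20}. Theorem~\ref{t:mono} is much simpler than Theorem~\ref{t:main}. Its proof uses comparison and energy arguments of the kind known for nonlocal bistable equations, where closely related existence and uniqueness results are available \cite{EM93,BFRW97,AB98}.

\medskip
The proof of Theorem~\ref{t:main} has four steps.
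\begin{enumerate}
\item We build an exactly localised, oscillating pulse for a force that is linear except near the largest values of the pulse. Its tails follow a complex eigenvalue of high frequency.
\item We show that a rapidly oscillating exponential can grow out of any constant state, for any force that is eventually affine. The reason is that the profile crosses the nonlinear range so quickly that only an average of the force is felt.
\item We glue two such half-fronts, scaled to tiny amplitude, into the tails of a pulse. Finitely many obstructions are removed by adjusting the force near the top of the pulse, and the last one vanishes by the energy jump condition.
\item Repeated gluing lowers the slope of the force at the origin to the required value. A final gluing inserts the given force, and rescaling yields the front.
\end{enumerate}
In \S\ref{s:set} we normalise the problem and study the linearised equation. Theorem~\ref{t:main} and Corollary~\ref{c:poly} are proved in \S\ref{s:main}, and Theorem~\ref{t:mono} in \S\ref{s:qual}.

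\section{Fronts, shocks and normalisation}\label{s:set}

\subsection{The normalised front equation}

Fix a conservative shock and write $\mean{\cdot}$ for the mean over its two states. Put
\[
f(u):=\frac{2}{\sigma^2\jump r}\Big(\Phi'\big(\mean r+\tfrac12\jump r u\big)-\mean{\Phi'(r)}\Big),\qquad g(u):=\int_{-1}^u\big(v-f(v)\big)\dd v .
\]
Then \eqref{e:jump} gives $f(\pm1)=\pm1$ and $g(1)=0$. Moreover, $f'(u)=\Phi''(r)/\sigma^2$ and $g(u)$ is a fixed positive multiple of $\Psi(r)$, where $r=\mean r+\frac12\jump r u$. By \cite[\S2.2]{HR10b}, where convexity is not used for this purpose, the fronts that realise the shock are in one-to-one correspondence with the solutions of
\begin{equation}\label{e:front}
U=\Lambda f(U),\qquad (\Lambda F)(x):=\int_{-1}^1(1-|y|)F(x-y)\dd y,
\end{equation}
with $U(\pm\infty)=\pm1$. The correspondence is
\[
R(x)=\mean r+\tfrac12\jump r\,U(x+\tfrac12),\qquad V(x)=\mean v+\tfrac12\jump v\int_{x-1/2}^{x+1/2}f(U(y))\dd y .
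\]
Notice that
\begin{equation}\label{e:der}
(\Lambda F)'(x)=\int_x^{x+1}F-\int_{x-1}^xF,\qquad(\Lambda F)''(x)=F(x+1)-2F(x)+F(x-1).
\end{equation}
For continuous $F$ we introduce, with the triangle $T_x=\{(y,z):y<x<z<y+1\}$ of area $\frac12$,
\begin{equation}\label{e:Q}
\calQ[F](x):=\iint_{T_x}F(y)F(z)\dd y\dd z,\qquad\text{so that}\qquad \calQ[F]'=F\,(\Lambda F)' .
\end{equation}
This provides a first integral for \eqref{e:front}; see \cite{BS18} for such identities in general.

\subsection{The linearised equation}

We have $\Lambda\e^{zx}=\varrho(z)\e^{zx}$ with $\varrho(z)=4z^{-2}\sinh^2(z/2)$. For $b\in\R$ we call $z$ a \emph{root} if $b\varrho(z)=1$, and we call $\gamma\in\R$ \emph{critical} for $b$ if it is the real part of a root. The roots are symmetric about both axes. Each vertical strip contains finitely many of them, since $\varrho(z)=O(|z|^{-2})$ there. For non-critical $\gamma$ let
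\[
G_{b,\gamma}(x):=\frac1{2\pi\iu}\int_{\Re z=\gamma}\frac{\varrho(z)}{1-b\varrho(z)}\,\e^{zx}\dd z .
\]
This function is real and locally H\"older continuous with any exponent below $1$, and $\e^{-\gamma x}G_{b,\gamma}$ decays exponentially. The convolution $U=G_{b,\gamma}*\mu$ solves $U=\Lambda(bU+\mu)$. A change of $\gamma$ changes $G_{b,\gamma}$ by residues. These are \emph{exponential solutions} of $\phi=b\Lambda\phi$, that is, solutions of the form polynomial times $\e^{zx}$ with a root $z$. The following facts are standard; compare \cite{MP99}.

\begin{lemma}\label{l:lin}
Let $|\phi|\le C\e^{\alpha|x|}$ for some $\alpha\geq0$, and let $\gamma$ be non-critical for $b$.
\begin{enumerate}
\item[(i)] If $\phi=b\Lambda\phi$ on $\R$ and $|\phi|\le C\e^{\gamma x}$, then $\phi=0$.
\item[(ii)] If $\phi=b\Lambda\phi$ for $x>x_0$, then as $x\to\infty$ the function $\phi$ is a finite sum of exponential solutions with $\Re z>\gamma$, up to $O(\e^{\gamma x})$. If the equation holds on $\R$, then $\phi$ is a finite sum of exponential solutions with $|\Re z|\le\alpha$.
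\item[(iii)] If $\phi=b\Lambda\phi$ for $x>x_0$ with $b\ne0$, and $\phi$ decays faster than every exponential as $x\to\infty$, then $\phi=0$ on $(x_0-1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) convolve $\phi-b\Lambda\phi=0$ with $\delta_0+bG_{b,\gamma}$. Next let $\tilde\phi=\phi\one_{x>x_0-1}$. Then $\mu=\tilde\phi-b\Lambda\tilde\phi$ is bounded with compact support, and (i) gives $\tilde\phi=\mu+bG_{b,\gamma'}*\mu$ for large non-critical $\gamma'$. Moving the contour from $\gamma'$ to $\gamma$ proves the first part of (ii). For the second part take $\gamma$ slightly below $-\alpha$, subtract the finite sum, and use (i).

In (iii) the Laplace transform of $\tilde\phi$ is entire and equals $\hat\mu/(1-b\varrho)$. An entire quotient of functions of exponential type is of exponential type, so $\tilde\phi$ has compact support by the Paley--Wiener theorem; see \cite{Lev96} for both facts. If $\phi$ vanishes on $(x_1,\infty)$ with $x_1\ge x_0$, then it vanishes on $(x_1-1,\infty)$ by \eqref{e:der}. Iteration gives the claim.
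\end{proof}

\begin{lemma}\label{l:roots}
There are numbers $1<b_1<b_2<\dots\to\infty$ and continuous functions $z_n(b)=\rho_n(b)+\iu k_n(b)$ on $(1,b_n]$ with the following properties.
\begin{enumerate}
\item[(i)] For $b>1$ the roots with positive real part are $z_n(b)$ and $\overline{z_n(b)}$ for those $n$ with $b_n>b$. They are simple, $2n\pi<k_n(b)<(2n+1)\pi$, and $\rho_n(b)$ increases strictly to $\infty$ with $n$.
\item[(ii)] For $b=b_n$ we have $\rho_n(b_n)=0$. The imaginary roots are $\pm\iu k$ with $k=k_n(b_n)$, and simple roots $\pm\iu\kappa_j$ with $0<\kappa_1<\dots<\kappa_{2n-1}<k$. Moreover, $\varrho'(\iu k)=0$ and $\varrho''(\iu k)>0$, and both $k_n(b)-k$ and $b-b_n$ are $O(\rho_n(b)^2)$ as $b\uparrow b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no real roots for $b>1$. For $z=2(s+\iu t)$ with $s,t>0$ the equation $\sinh(z/2)=\pm z/(2\sqrt b)$ is equivalent to
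\[
\frac{\tan t}{t}=\frac{\tanh s}{s},\qquad \frac1{\sqrt b}=|\cos t|\,\frac{\sinh s}{s}.
\]
The first equation has one solution $t_n(s)\in(n\pi,n\pi+\frac\pi2)$ for each $n\ge1$, and no others. The function $t_n$ is smooth and even in $s$, and decreasing for $s>0$. Hence $|\cos t_n(s)|\sinh(s)/s$ increases strictly from $b_n^{-1/2}$ to $\infty$, where $b_n:=1+t_n(0)^2$. For fixed $s$ it decreases strictly to $0$ with $n$, because $\tan t_n(s)=t_n(s)\tanh(s)/s$. At a multiple root we also have $\cosh(z/2)=\pm1/\sqrt b$, hence $z^2=4(1-b)<0$. This proves (i) and the estimates in (ii). The rest of (ii) holds because $\xi\mapsto\varrho(\iu\xi)=4\xi^{-2}\sin^2(\xi/2)$ is strictly monotone between its zeros and its maxima, and the maxima at $\xi=2t_m(0)$ are non-degenerate with values $1/b_m$.
\end{proof}

We set $\rho_0:=0$, and $\rho_n(b):=0$ for $b>b_n$. For $1<b<b_n$, all numbers in the non-empty interval $(\rho_{n-1}(b),\rho_n(b))$ are then non-critical.

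\section{Proof of the existence result}\label{s:main}

\subsection{Weighted spaces}

A \emph{weight} is a positive function $\omega$ on $\R$ with Lipschitz continuous logarithm. We work in the space $L^1_\omega$ with norm $\|w\|_\omega=\int|w|\omega$, whose dual has the norm $\|\phi\|_\omega^*=\operatorname{ess\,sup}|\phi|/\omega$. For bounded $q$ we consider the operator $T_q$ on $L^1_\omega$ and its adjoint,
\[
T_qw=w-q\Lambda w,\qquad T_q^*\phi=\phi-\Lambda(q\phi).
\]
With $[q]:=\sup_x\int_x^{x+1}|q|$, and with $C$ depending only on the Lipschitz constant of $\log\omega$, we have
\begin{equation}\label{e:west}
\|\Lambda w\|_\omega+\sup\omega|\Lambda w|\le C\|w\|_\omega,\qquad \|T_q^*-T_{\tilde q}^*\|\le C[q-\tilde q].
\end{equation}
We write $\omega_{\gamma,\beta}$ for the weight that equals $\e^{-\gamma x}$ for $x\le0$ and $\e^{-\beta x}$ for $x\ge0$, and $L^1_{\gamma,\beta}$ for the corresponding space. Nonlinear equations will be solved by the following known principle; see \cite{Eke11}.

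\begin{lemma}\label{l:solve}
Let $N$ be a continuous, G\^ateaux differentiable map between Banach spaces, and let $0<r\le\infty$. Suppose that $\|DN(\xi)^*\phi\|\ge c\|\phi\|$ for all $\|\xi\|<r$ and all $\phi$, and that $\|N(0)\|<cr/2$. Then $N$ has a zero with $\|\xi\|\le2\|N(0)\|/c$.
\end{lemma}

\begin{proof}
Ekeland's variational principle yields $\xi$ such that $\|N(\xi)\|+\frac c2\|\xi\|\le\|N(0)\|$ and $\|N(\xi')\|\ge\|N(\xi)\|-\frac c2\|\xi'-\xi\|$ for all $\xi'$. There is $\upsilon$ with $DN(\xi)\upsilon=-N(\xi)$ and $\|\upsilon\|\le\frac3{2c}\|N(\xi)\|$. Taking $\xi'=\xi+t\upsilon$ and $t\downarrow0$ gives $\|N(\xi)\|\le\frac34\|N(\xi)\|$.
\end{proof}

Lower bounds for adjoints come from the rescaling argument that is customary in gluing problems.

\begin{lemma}\label{l:blow}
Let $\log\omega_j$ be uniformly Lipschitz, let $q_j$ be uniformly bounded, and suppose $\|\phi_j\|^*_{\omega_j}=1$ and $\|T^*_{q_j}\phi_j\|^*_{\omega_j}\to0$. Then there are points $x_j$ such that, along a subsequence,
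\[
\frac{\omega_j(x_j+\cdot)}{\omega_j(x_j)}\to\omega,\quad \frac{\phi_j(x_j+\cdot)}{\omega_j(x_j)}\to\phi\quad\text{in }L^\infty_{\rm loc},\qquad q_j(x_j+\cdot)\to q\quad\text{weakly}^*,
\]
where $\phi\neq0$, $|\phi|\le\omega$ and $\phi=\Lambda(q\phi)$.
\end{lemma}

\begin{proof}
Choose $x_j$ with $|\Lambda(q_j\phi_j)(x_j)|\ge\frac12\omega_j(x_j)$. The functions $\Lambda(q_j\phi_j)(x_j+\cdot)/\omega_j(x_j)$ are locally uniformly bounded and Lipschitz, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{corollary}\label{c:step}
Let $q=\hat b\one_{x<0}+b\one_{x>0}$, where $\gamma$ is non-critical for $\hat b$ and $\beta$ is non-critical for $b$. On the dual of $L^1_{\gamma,\beta}$, the kernel of $T_q^*$ has finite dimension. If it is trivial, then $T_q^*$ is bounded below.
\end{corollary}

\begin{proof}
When Lemma~\ref{l:blow} is applied to this fixed $q$ and weight, the points $x_j$ are bounded by Lemma~\ref{l:lin}(i). So a subsequence of $\phi_j$ converges locally uniformly to a non-zero element of the kernel, which proves the second claim. In a kernel of infinite dimension we could choose $\phi_j$ to vanish at the first $j$ rational numbers, and the limit would be zero.
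\end{proof}

\subsection{Oscillating pulses}

\begin{definition}\label{d:pulse}
Let $1<b<b_n$. An \emph{$n$-pulse with slope $b$} is a pair $(f_*,S)$ such that the following holds for some $\alpha\in(\rho_{n-1}(b),\rho_n(b))$.
\begin{enumerate}
\item[(P1)] The force $f_*$ is smooth and odd, $f_*(u)=bu$ near $0$, and $uf_*''(u)\ge0$ for all $u$.
\item[(P2)] $S\neq0$ is an odd solution of $S=\Lambda f_*(S)$ with $S=O(\e^{-\alpha|x|})$.
\item[(P3)] There are a finite dimensional space $\calX\subset C_c^\infty(\{f_*''\ne0\})$, invariant under $h\mapsto h(-\,\cdot)$, and an even $\chi\in C_c^\infty(\R)$ with $\int\chi S'\ne0$, such that $\phi=0$ is the only solution of
\[
\phi=\Lambda(f_*'(S)\phi),\qquad\phi=O(\e^{\alpha|x|}),\qquad\textstyle\int\phi\chi=0,\qquad\int\phi\,h(S)=0\quad\text{for all }h\in\calX .
\]
\end{enumerate}
\end{definition}

We equip $\calX$ with the $C^2$-norm. By Lemma~\ref{l:lin}(ii), applied in both tails, (P3) remains true for every $\alpha<\rho_n(b)$.

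\begin{lemma}\label{l:tail}
For each $n$-pulse there are $m\ge n$, $C_*>0$ and $\theta\in\R$ such that
\begin{equation}\label{e:tail}
S(x)=C_*\Re\e^{z_m(b)x+\iu\theta}+o(\e^{\rho_m(b)x})\qquad\text{as }x\to-\infty .
\end{equation}
Moreover, $S\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
In its tails $S$ solves $S=b\Lambda S$. If \eqref{e:tail} fails, then $S$ vanishes on a half-line by Lemma~\ref{l:lin}(ii),(iii). By \eqref{e:der} and the injectivity of $f_*$ it then vanishes identically, a contradiction.

Put $d_j(x)=S(x+j)+S(x-j)$ and $\tilde d_j(x)=f_*(S(x+j))+f_*(S(x-j))$. Then $d_j''=\tilde d_{j+1}-2\tilde d_j+\tilde d_{j-1}$ and $\tilde d_{-1}=\tilde d_1$. The functions $d_j$ and $\tilde d_j$ have the same zeros, since $f_*$ is odd and injective. The second derivative of a $C^2$-function vanishes almost everywhere on its zero set. By induction, all $d_j$ therefore vanish at almost every zero $x$ of $S=d_0/2$. For such $x$ we have $S(x-j)=S(-x-j)$, so \eqref{e:tail} gives $\Re\big(\e^{\iu\theta-\iu k_mj}\sinh(z_mx)\big)\to0$ as $j\to\infty$. Since $k_m\notin\pi\Z$, this forces $\sinh(z_mx)=0$, that is, $x=0$.
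\end{proof}

The first pulse will be a large sine wave that feels the nonlinearity only near finitely many of its extrema. In the limit, the forces $A_l$ and the heights $H_l$ at the extrema solve the following discrete problem.

\begin{lemma}\label{l:disc}
Let $(\Gamma_l)_{l\in\Z}$ be even with $\Gamma_l=-c_1|l|+O(1)$, where $c_1>0$, and let finitely many $\theta_j\notin2\pi\Z$ be given. For arbitrarily large $M$ there exist $t_0\in\R$, a smooth function $a$ with $a=0$ on $(-\infty,t_0]$ and $a'''>0$ on $(t_0,\infty)$, and a finitely supported sequence $A_l=A_{-1-l}$, such that $H=\Gamma*A$ satisfies
\[
A_l=a(H_l)\quad\text{for all }l,\qquad\sum_lA_l\e^{\iu\theta_jl}=0\quad\text{for all }j,\qquad H_0>\dots>H_M>t_0\ge H_{M+1},
\]
and $H_l<t_0$ for $l>M+1$.
\end{lemma}

\begin{proof}
Choose integers $l_j$ with $\cos(l_j\theta_j)\le0$ and write
\[
\prod_j\frac{\cos(l_j\theta)-\cos(l_j\theta_j)}{1-\cos(l_j\theta_j)}=\sum_le_l\e^{\iu l\theta}.
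\]
The coefficients $e_l$ are even in $l$, non-negative, and sum to $1$. Let $a_0$ be smooth with $a_0=0$ on $(-\infty,0]$ and $a_0''''>0$ on $(0,\infty)$. Solve $\mathcal H''=-2c_1a_0(\mathcal H)$ with $\mathcal H(0)=1$, $\mathcal H'(0)=0$, and put $\mathcal B=a_0(\mathcal H)$. Both functions are even, $\mathcal H''(0)<0$, and $\mathcal H'<0$ on $(0,\infty)$. The support of $\mathcal B$ is an interval $[-y_0,y_0]$. Since $a_0'$ and $a_0''$ are $o(a_0''')$ at $0+$, we have
\begin{equation}\label{e:edge}
\mathcal B'''<0\qquad\text{and}\qquad|\mathcal B'|+|\mathcal B''|=o(|\mathcal B'''|)\qquad\text{as }y\uparrow y_0 .
\end{equation}
For small $\tau>0$ define the even functions
\[
\mathcal A_\tau(y)=\sum_le_l\mathcal B(y-\tau l),\qquad\mathcal H_\tau(y)=\tau^2\sum_l\Gamma_l\mathcal A_\tau(y-\tau l).
\]
As $\tau\to0$, they converge in $C^\infty_{\rm loc}$ to $\mathcal B$ and to $-c_1|\cdot|*\mathcal B=\mathcal H+\mathrm{const}$, respectively. Moreover, $\mathcal H_\tau(y)\le C-c|y|$ with $c>0$, uniformly in $\tau$. So there is $y_1>y_0+1$ such that, for small $\tau$, we have $\mathcal H_\tau''(0)<0$, $\mathcal H_\tau'<0$ on $(0,y_1]$, and $\mathcal H_\tau<\mathcal H_\tau(y_0+1)$ on $[y_1,\infty)$.

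Let $y_\tau=\max\operatorname{supp}\mathcal A_\tau$ and $t_0=\mathcal H_\tau(y_\tau)$. By the above, the relation $\tau^2\mathcal A_\tau=a(\mathcal H_\tau)$ on $\R$ defines a function $a$ on $(-\infty,\mathcal H_\tau(0)]$ that vanishes up to $t_0$. Its derivatives are given by $a^{(i)}(\mathcal H_\tau)=\tau^2D_\tau^i\mathcal A_\tau$, where $D_\tau=(\mathcal H_\tau')^{-1}\partial_y$. For even $\varphi$ we have $\varphi'(y)/y=\int_0^1\varphi''(sy)\dd s$. Hence $D_\tau$ preserves smooth even functions on $[-y_1,y_1]$, the function $a$ is smooth up to the endpoint, and $D_\tau^3\mathcal A_\tau\to a_0'''(\mathcal H)$ uniformly on $[0,y_1]$.

On $[y_0/2,y_0+1]$ the operator $D_\tau^3$ has uniformly bounded coefficients, no term of order zero, and a leading coefficient bounded above by a negative constant. By \eqref{e:edge} there is thus $\delta>0$ such that, for small $\tau$, each function $D_\tau^3[\mathcal B(\cdot-\tau l)]$ with $e_l>0$ is non-negative on $[y_0-\delta,y_0+1]$, and positive where $y-\tau l<y_0$. On $[0,y_0-\delta]$ we have $D_\tau^3\mathcal A_\tau>0$ by the uniform convergence. Therefore $a'''>0$ on $(t_0,\mathcal H_\tau(0)]$, and we extend $a$ smoothly with $a'''>0$.

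Finally put $A_l=\tau^2\mathcal A_\tau(\tau(l+\frac12))$. Then $H_l=\mathcal H_\tau(\tau(l+\frac12))$, and $M\to\infty$ as $\tau\to0$. The sum $\sum_lA_l\e^{\iu\theta_jl}$ contains the factor $\sum_le_l\e^{\iu\theta_jl}=0$.
\end{proof}

\begin{proposition}\label{p:core}
For each $n\ge1$ and each $b<b_n$ sufficiently close to $b_n$ there is an $n$-pulse with slope $b$.
\end{proposition}

\begin{proof}
We use $\eps=\rho_n(b)\to0$ as parameter and write $z=z_n(b)=\eps+\iu k_\eps$. By Lemma~\ref{l:roots}, $\rho_{n-1}(b)=0$ and the imaginary roots for $b$ are simple roots $\pm\iu\kappa_j^\eps\to\pm\iu\kappa_j$.
\begin{enumerate}
\item \emph{The Green's function.} Fix $0<\delta<\rho_{n+1}(b_n)$ and put $c_0=1/(b_n^2\varrho''(\iu k))>0$. The residue of $\varrho/(1-b\varrho)$ at $z$ is $\zeta=-1/(b^2\varrho'(z))=-c_0/\eps+O(1)$, and
\begin{equation}\label{e:Gres}
G_{b,\eps/2}(x)=G_{b,\delta}(x)-2\Re(\zeta\e^{zx}).
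\end{equation}
The function $G=\frac12(G_{b,\eps/2}+G_{b,-\eps/2})$ is bounded and even, and it equals $\frac12(G_{b,\delta}+G_{b,-\delta})-2\Re(\zeta\cosh(zx))$. With $\lambda=-2\Re\zeta$ we thus have
\begin{equation}\label{e:Gsplit}
G=\lambda\cos(k_\eps x)+\Gamma^\eps,\qquad\Gamma^\eps\to\Gamma:=\tfrac12(G_{b_n,\delta}+G_{b_n,-\delta})\quad\text{in }C^{3/4}_{\rm loc}.
\end{equation}
For $b=b_n$ the function $\varrho/(1-b\varrho)$ has the leading part $-2c_0(z\mp\iu k)^{-2}$ at $\pm\iu k$, and its other imaginary poles are simple. Hence $\Gamma(x)=-2c_0|x|\cos(kx)+O(1)$.

\item \emph{The limit problem.} Apply Lemma~\ref{l:disc} with $\Gamma_l=(-1)^l\Gamma(l\pi/k)$, $\theta_j=\pi+\pi\kappa_j/k$ and $M\ge2n$. We call the indices $-M-1\le l\le M$ \emph{active}. Put
\[
x_l=(l+\tfrac12)\pi/k,\qquad\mu_0=\sum_l(-1)^lA_l\delta_{x_l},\qquad Z_0=\Gamma*\mu_0,\qquad\Sigma=\sum_lA_l>0 .
\]
Then $\mu_0$ and $Z_0$ are odd, and
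\[
(-1)^lZ_0(x_l)=H_l,\qquad\textstyle\int\sin(kx)\dd\mu_0=\Sigma,\qquad\int\sin(\kappa_jx)\dd\mu_0=0 .
\]
The $4n-1$ numbers $1$ and $\e^{\pm\iu\theta_j}$ are distinct. By Vandermonde's determinant,
\begin{equation}\label{e:vdm}
\sin(kx)\text{ and the functions }\e^{\pm\iu\kappa_jx}\text{ are linearly independent on the active points }x_l .
\end{equation}
Consider the Abel transform $\calI\fh(t)=\int_\R\fh(t-\frac12k^2s^2)\dd s$. Polar coordinates give $\calI^2\fh(t)=2\pi k^{-2}\int_{-\infty}^t\fh$. So $\fh:=\frac{k^2}{2\pi}\calI a'$ satisfies $\calI\fh=a$, vanishes on $(-\infty,t_0]$, and has $\fh''>0$ on $(t_0,\infty)$. For $0\le i\le M$ choose a non-zero test function $\fh_i\ge0$ supported in the interval $(\max\{H_{i+1},t_0\},H_i)$. Then
\begin{equation}\label{e:tri}
\text{the matrix }\big(\calI\fh_i(H_l)\big)_{0\le i,l\le M}\text{ is triangular and invertible.}
\end{equation}
For $c\in\R^{M+1}$ we write $\fh^c=\fh+\sum_ic_i\fh_i$.

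\item \emph{Persistence.} Let $J=[-L,L]$ with a large $L\in\frac\pi k\mathbb N$, to be fixed in the next step. Put $P=\lambda\Sigma\to\infty$ and
\[
f_*(u)=bu+\sqrt P\,\sgn(u)\,\fh^c(|u|-P).
\]
For odd $Z\in C^{1/2}(J)$ let $\mu=\mu_\eps[Z,c]$ be the function $f_*(u)-bu$ evaluated at $u=P\sin(k_\eps x)+Z(x)$ on $J$, extended by zero. We want to solve
\begin{equation}\label{e:red}
Z-\Gamma^\eps*\mu=0\ \text{ on }J,\qquad\textstyle\int\sin(k_\eps x)\mu-\Sigma=0,\qquad\int\sin(\kappa_j^\eps x)\mu=0 .
\end{equation}
Near an extremum of $\sin(k_\eps x)$ we substitute $x=(l+\frac12)\pi/k_\eps+s/\sqrt P$. This shows that $\mu_\eps[Z,c]$ is bounded in $L^1$ and converges weakly$^*$ to the measure
\[
\sum_{x_l\in J}(-1)^l\,\calI\fh^c\big((-1)^lZ(x_l)\big)\,\delta_{x_l}.
\]
The same holds for the derivatives in $(Z,c)$ in the direction of unit vectors. The convergence is uniform on bounded sets, because bounded sets of $C^{1/2}(J)$ are equicontinuous. By \eqref{e:Gsplit} and the compact embedding $C^{3/4}(J)\subset C^{1/2}(J)$, the left hand sides of \eqref{e:red} therefore converge in $C^1$ on bounded sets. The limit map vanishes at $(Z_0,0)$.

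Its derivative at $(Z_0,0)$ is onto. Indeed, by \eqref{e:vdm} an odd measure $\dot\mu$ on the active points can have arbitrary values of the $2n$ moments in \eqref{e:red}. We then choose $\dot Z$ to give $\dot Z-\Gamma*\dot\mu$ any desired value. Finally, by \eqref{e:tri} we choose $\dot c$ so that the variation of the limit measure in the direction $(\dot Z,\dot c)$ is $\dot\mu$. Lemma~\ref{l:solve} now provides solutions $(Z,c)\to(Z_0,0)$ of \eqref{e:red}. For small $\eps$, (P1) holds and $f_*''(u)\ne0$ for $|u|>P+t_0$.

\item \emph{The tails.} Put $S=G*\mu$. This function is odd and solves $S=\Lambda(bS+\mu)$, and on $J$ it equals $P\sin(k_\eps x)+Z$ by \eqref{e:Gsplit} and \eqref{e:red}. As $\mu$ is odd, \eqref{e:red} shows that it is orthogonal to all $\e^{\pm\iu\kappa_j^\eps x}$. Hence $S=G_{b,\eps/2}*\mu$. For small $\eps$ we have $\int|\mu|\le\Sigma+1$, and $\mu$ is supported in $|x|\le x_{M+1}+1$. Thus $\int\e^{-zx}\mu=-\iu\Sigma+O(\eps)$, and \eqref{e:Gres} for $x\le0$ together with oddness gives
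\[
|S(x)|\le(P+C)\e^{-\eps|x|}+C\e^{-\delta|x|},
\]
where $C$ does not depend on $L$. Since $\eps P\to2c_0\Sigma$, we find
\[
\limsup_{\eps\to0}\ \sup_{|x|\ge L}\big(|S(x)|-P\big)\le2C-2c_0\Sigma L .
\]
We fix $L$ so that the right hand side is less than $t_0$. Then $f_*(S)-bS$ vanishes outside $J$, so it equals $\mu$ on $\R$. This proves (P2).

\item \emph{Non-degeneracy.} Let $\calX$ be spanned by $h_i^\pm(u)=\sqrt P\,\fh_i(\pm u-P)$, $0\le i\le M$. Let $\chi$ be even and supported in $J$ with $\int\chi\cos(kx)\ne0$. Then $\int\chi S'=Pk_\eps\int\chi\cos(k_\eps x)+O(1)\neq0$.

Suppose that along a sequence $\eps\to0$ there are non-zero $\phi$ as in (P3), with $\alpha=\eps/2$. The function $\psi=(f_*'(S)-b)\phi$ is supported in $J$, and $\phi-G*\psi$ solves the equation with constant coefficient $b$. By Lemma~\ref{l:lin}(ii) and \eqref{e:Gsplit},
\[
\phi=\Gamma^\eps*\psi+\Theta,\qquad\Theta\in\operatorname{span}\{\e^{\pm\iu k_\eps x},\e^{\pm\iu\kappa_j^\eps x}\}.
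\]
In particular $\phi$ cannot vanish on all of $J$, and we normalise $\max_J|\phi|=1$. Then $\psi$ is bounded in $L^1$, so the coefficients of $\Theta$ are bounded. A subsequence of $\phi$ thus converges uniformly on $J$ to some $\phi_0\ne0$. Orthogonality to $h_i^\pm(S)$ gives in the limit
\[
\sum_{l\text{ even}}\calI\fh_i(H_l)\phi_0(x_l)=\sum_{l\text{ odd}}\calI\fh_i(H_l)\phi_0(x_l)=0\qquad\text{for all }i .
\]
We have $H_l=H_{-1-l}$, and $l$ and $-1-l$ have opposite parity. So \eqref{e:tri} shows that $\phi_0$ vanishes at all active points. Consequently $\psi$ converges weakly$^*$ to $\sum_la'(H_l)\phi_0(x_l)\delta_{x_l}=0$, and $\phi_0$ is a combination of $\e^{\pm\iu kx}$ and $\e^{\pm\iu\kappa_jx}$. By \eqref{e:vdm} it is a multiple of $\cos(kx)$. Now $\int\phi_0\chi=0$ gives $\phi_0=0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection{Half-fronts}

In this subsection and the next, $f_0$ is a smooth function with $f_0'=b>1$ outside a compact set. Then $p(u):=f_0(u)-bu$ is bounded, and constant near $\infty$ and near $-\infty$. For $m$ with $b_m>b$ and $\theta\in\R$, the function
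\begin{equation}\label{e:E}
E(x)=\Re\e^{z_m(b)x+\iu\theta}
\end{equation}
solves $E=b\Lambda E$.

\begin{definition}
Let $f_0(u_0)=u_0$ and $\gamma,\beta>0$. A \emph{half-front} from $u_0$ to $E$ with exponents $\gamma,\beta$ is a solution of $Y=\Lambda f_0(Y)$ such that $f_0(Y)-bE-u_0\in L^1_{\gamma,\beta}$, and such that $\phi=\Lambda(f_0'(Y)\phi)$ has no non-zero solution $\phi=O(\omega_{\gamma,\beta})$.

Let $u_\pm$ be fixed points of $f_0$, possibly equal. We say that $f_0$ is \emph{$n$-admissible at $u_\pm$} if $b<b_n$ and there are $\gamma,\beta\in(0,\rho_n(b))$ with the following properties: $\gamma$ is non-critical for both $f_0'(u_\pm)$, and half-fronts with exponents $\gamma,\beta$ exist from both $u_\pm$ to all functions \eqref{e:E} with $m\ge n$.
\end{definition}

A half-front remains one if $\beta$ is increased. By \eqref{e:west} it satisfies $|Y-E-u_0|\le C/\omega_{\gamma,\beta}$. We first treat forces that are almost linear.

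\begin{lemma}\label{l:small}
Each $b^\circ\in(1,b_n)$ lies in an open interval $B\subset(1,b_n)$ for which there is a number $\gamma$ with $\rho_{n-1}<\gamma<\rho_n$ on $B$ and the following property. If $f_0(0)=0$ and $f_0'$ takes values in $B$, then $f_0$ is $n$-admissible at $u_\pm=0$ with $\beta=\gamma$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(\rho_{n-1}(b^\circ),\rho_n(b^\circ))$. By Lemma~\ref{l:lin}(i) and Corollary~\ref{c:step}, $T^*_{b^\circ}$ is bounded below on the dual of $L^1_{\gamma,\gamma}$. If $B$ is small, then $\rho_{n-1}<\gamma<\rho_n$ on $B$, and by \eqref{e:west} the operators $T_q^*$ are uniformly bounded below for all $q$ with values in $B$. Consider
\[
N(w)=bE+w-f_0(E+\Lambda w).
\]
We have $N(0)=-p(E)\in L^1_{\gamma,\gamma}$, since $|p(E)|\le C\min\{1,\e^{\rho_m(b)x}\}$. Moreover, $DN(w)=T_q$ with $q=f_0'(E+\Lambda w)$. Lemma~\ref{l:solve} with $r=\infty$ yields a zero $w$, and $Y=E+\Lambda w$ is a half-front.
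\end{proof}

The next result needs no smallness. It is the reason why Theorem~\ref{t:main} holds for all potentials and all types of shocks.

\begin{proposition}\label{p:large}
Let $u_\pm$ be any fixed points of $f_0$. Then $f_0$ is $n$-admissible at $u_\pm$ for all large $n$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$ non-critical for both $f_0'(u_\pm)$, and let $u_0\in\{u_\pm\}$. Since $\rho_m(b)\to\infty$, it suffices to find $\beta$ such that half-fronts from $u_0$ with exponents $\gamma,\beta$ exist for all large $m$ and all $\theta$. Put
\[
\hat b=f_0'(u_0),\qquad q_0=\hat b\one_{x<0}+b\one_{x>0},\qquad\bar p=\tfrac12\big(p(\infty)+p(-\infty)\big),\qquad d=(b-1)u_0+\bar p .
\]
All exponents $\beta$ in this proof are positive and non-critical for $b$.
\begin{enumerate}
\item \emph{The interface operator.} By Corollary~\ref{c:step}, the kernels of $T_{q_0}^*$ in the duals of $L^1_{\gamma,\beta}$ have finite dimension. They decrease with $\beta$, so they are constant for $\beta\ge\beta_0$. An element $\phi$ of the final kernel decays faster than every exponential at $+\infty$, and $\phi=b\Lambda\phi$ for $x>1$. By Lemma~\ref{l:lin}(iii) it vanishes for $x>0$. Then $\phi=\hat b\Lambda\phi$ on $\R$, and $\phi=0$ by Lemma~\ref{l:lin}(i). Hence, for all $\beta\ge\beta_0$, the operator $T_{q_0}^*$ is bounded below and $T_{q_0}$ maps $L^1_{\gamma,\beta}$ onto itself. From now on $\|\cdot\|$ is the norm of $L^1_{\gamma,\beta_0}$.

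\item \emph{The averaged problem.} We claim that for each $r>0$ there are $\beta\ge\beta_0$ and $\bar w\in L^1_{\gamma,\beta}$ with
\begin{equation}\label{e:runge}
T_{q_0}\bar w=d\one_{x>0},\qquad\|\bar w\one_{x<1}\|\le r^2 .
\end{equation}
Let $w_1\in L^1_{\gamma,\beta_0}$ be one solution of the equation. Suppose the claim fails. By the Hahn--Banach theorem there is then $\psi=O(\omega_{\gamma,\beta_0})$, supported in $x\le1$, with $\int\psi w_1\ne0$, that annihilates the kernel of $T_{q_0}$ in $L^1_{\gamma,\beta}$ for every $\beta\geq\beta_0$. By the closed range theorem, $\psi=T_{q_0}^*\phi$ for some $\phi=O(\omega_{\gamma,\beta})$. This $\phi$ does not depend on $\beta$, since $T_{q_0}^*$ is injective. Lemma~\ref{l:lin}(iii) gives $\phi=0$ for $x>0$. Thus $\int\psi w_1=d\int_0^\infty\phi=0$, a contradiction.

\item \emph{The approximate solution.} Fix a small $r$ and a corresponding $\bar w$. The constants $C$ below do not depend on $r$, and $m$ is taken large in dependence on $r$, uniformly in $\theta$. Put
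\[
\bar Y=u_0+\Lambda\bar w,\qquad F^0=f_0(E+\bar Y),\qquad D=F^0-bE-u_0-\bar w .
\]
For $x<0$ we have $\bar w=\hat b\Lambda\bar w$, so $|D|\le C(|E|+|\Lambda\bar w|)$ there and $\|D\one_{x<0}\|\le Cr^2$. For $x>0$, \eqref{e:runge} gives $D=p(E+\bar Y)-\bar p$. As $m\to\infty$, both $\rho_m(b)$ and $k_m(b)$ tend to infinity. Hence, on $(0,\infty)$,
\[
D-\tfrac12\big(p(\infty)-p(-\infty)\big)\sgn\cos(k_mx+\theta)\to0\qquad\text{locally in measure.}
\]
So $D\one_{x>0}$ is bounded and tends to zero weakly$^*$, and $\Lambda(D\one_{x>0})\to0$ locally uniformly. Altogether,
\begin{equation}\label{e:LD}
\|\Lambda D\|+\sup\omega_{\gamma,\beta_0}|\Lambda D|\le Cr^2 .
\end{equation}

\item \emph{The correction.} For $w\in L^1_{\gamma,\beta_0}$ let
\[
Y=\Lambda(F^0+w)=E+\bar Y+\Lambda D+\Lambda w,\qquad N(w)=F^0+w-f_0(Y).
\]
Then $\|N(0)\|\le Cr^2$ by \eqref{e:LD}, and $DN(w)=T_q$ with $q=f_0'(Y)$. Let $\|w\|\le r$. For $x<-r$ we have $|Y-u_0|\le Cr$, hence $|q-q_0|\le Cr$. For $x>r$, the difference $|Y-E|$ is bounded by a multiple of $\e^{\beta x}$ that is independent of $m$. So $q\neq b$ is possible there only where $|\cos(k_mx+\theta)|\le o(1)$, uniformly in $x$ as $m\to\infty$. It follows that $[q-q_0]\le Cr$.

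If $r$ was chosen small enough, then by \eqref{e:west} the operators $T_q^*$ are bounded below by a constant independent of $r$, and Lemma~\ref{l:solve} gives a zero of $N$. The corresponding $Y$ is a half-front, because $f_0(Y)-bE-u_0=\bar w+D+w\in L^1_{\gamma,\beta}$ and $T_q^*$ is injective.\qedhere
\end{enumerate}
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{p:glue}
Let $(f_*,S)$ be an $n$-pulse with slope $b$. Let $f_0$, with $f_0'=b$ outside a compact set, be $n$-admissible at $u_\pm$ with exponents $\gamma,\beta$, and suppose
\begin{equation}\label{e:bal}
\int_{u_-}^{u_+}\big(u-f_0(u)\big)\dd u=0 .
\end{equation}
Then for a sequence $\eta\downarrow0$ there are $h_\eta\to0$ in $\calX$ and solutions $U_\eta$ of
\[
U_\eta=\Lambda f_\eta(U_\eta),\qquad f_\eta(u):=f_*(u)+\eta\,p(u/\eta)+h_\eta(u),
\]
with the following properties.
\begin{enumerate}
\item[(i)] $U_\eta\to S$ uniformly, and $\e^{\gamma|x|}(U_\eta-\eta u_\pm)$ is bounded and integrable near $\pm\infty$.
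\item[(ii)] With $\omega=\e^{\gamma|x|}$, the map $(w,h,\nu)\mapsto w-f_\eta'(U_\eta)\Lambda w-h(U_\eta)-\nu\chi$ sends $L^1_\omega\times\calX\times\R$ onto $L^1_\omega$.
\item[(iii)] If $f_0$ is odd and $u_+=-u_-$, then $h_\eta$ and $U_\eta$ are odd.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item \emph{Setting.} Take $m,C_*,\theta$ from \eqref{e:tail} and $E$ from \eqref{e:E}, and write $\rho=\rho_m(b)$. Let $\ell\to\infty$ through the multiples of $2\pi/k_m(b)$, and put $\eta=C_*\e^{-\rho\ell}$. Then $E_\ell:=S(\cdot-\ell)/\eta$ converges locally uniformly to $E$, and $|E_\ell(x)|\le C\e^{\rho x}$ for $x\le\ell$.

Let $Y_-$ be a half-front from $u_-$ to $E_-:=E$, and $Y_+$ one from $u_+$ to $E_+:=-E$. In case (iii) we take $Y_+=-Y_-$. The functions $W_\pm=f_0(Y_\pm)-bE_\pm$ satisfy $\Lambda W_\pm=Y_\pm-E_\pm$ and $|W_\pm|\le C(1+\e^{\beta x})$. Fix a non-critical $\alpha\in(\beta,\rho_n(b))$ and put
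\[
F^0(x)=f_*(S(x))+\eta W_-(\ell+x)\one_{x<0}+\eta W_+(\ell-x)\one_{x>0},\qquad\omega_\ell(x)=\eta^{-1}\omega_{\gamma,\alpha}(\ell-|x|).
\]
Notice that $\omega_\ell(0)=C_*^{-1}\e^{(\rho-\alpha)\ell}\to\infty$. On $L^1_{\omega_\ell}\times\calX\times\R$, with the norm $\|w\|_{\omega_\ell}+\omega_\ell(0)(\|h\|+|\nu|)$, we consider the map into $L^1_{\omega_\ell}$ given by
\[
N_\ell(w,h,\nu)=F^0+w-f_*(U)-\eta\,p(U/\eta)-h(U)-\nu\chi,\qquad U=\Lambda(F^0+w).
\]
For $\|w\|_{\omega_\ell}\le1$, \eqref{e:west} gives
\begin{equation}\label{e:US}
|U(x)-S(x)|\le C\eta\big(1+\e^{\alpha(\ell-|x|)}\big),
\end{equation}
so $U\to S$ uniformly. For $x\le-1$ we have, more precisely,
\begin{equation}\label{e:Uleft}
U(x)/\eta=(Y_-+E_\ell-E)(x+\ell)+O\big(\|w\|_{\omega_\ell}/\omega_{\gamma,\alpha}(x+\ell)\big).
\end{equation}
The analogous formula holds for $x\ge1$. Fix $x_0\ge1$ so large that, for $|x|\ge x_0$ and large $\ell$, the values $U(x)$ and $S(x)$ lie in an interval around $0$ on which $f_*$ is linear.

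\item \emph{The residual.} On $[-x_0,x_0]$ we have $N_\ell(0)=O(\eta\e^{\beta\ell})$. This contributes $O(\e^{(\beta-\alpha)\ell})$ to the norm. For $x<-x_0$,
\[
N_\ell(0)(x)=\eta\big(p(Y_-)-p(Y_-+E_\ell-E)\big)(x+\ell).
\]
As a function of $y=x+\ell$, the bracket tends to zero pointwise and is bounded by $C\min\{1,\e^{\rho y}\}\in L^1_{\gamma,\alpha}$. The region $x>x_0$ is analogous. By dominated convergence, $\|N_\ell(0)\|_{\omega_\ell}\to0$.

\item \emph{The linear estimate.} Let $r_\ell=\|N_\ell(0)\|_{\omega_\ell}^{1/2}+1/\ell$. We claim that, for large $\ell$, the adjoint of $DN_\ell$ is bounded below on the ball of radius $r_\ell$, uniformly in $\ell$. Otherwise there are points $(w,h,\nu)$ in these balls and functions $\phi_\ell$ with $\|\phi_\ell\|^*_{\omega_\ell}=1$ such that
\[
\|T^*_{q_\ell}\phi_\ell\|^*_{\omega_\ell}\to0,\qquad\frac{\int\phi_\ell\chi}{\omega_\ell(0)}\to0,\qquad\frac{\int\phi_\ell\,\tilde h(U)}{\omega_\ell(0)}\to0\quad\text{for all }\tilde h\in\calX,
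\]
where $q_\ell=f_*'(U)+p'(U/\eta)+h'(U)$. Lemma~\ref{l:blow} gives points $x_\ell$ and a non-zero limit $\phi$. We may assume $x_\ell\le0$, the other case being symmetric. Up to subsequences and bounded shifts there are four possibilities.
\begin{enumerate}
\item[(a)] $x_\ell$ is bounded. Since $S\ne0$ almost everywhere, $q_\ell\to f_*'(S)$ almost everywhere. The limit weight is $\e^{\alpha|x|}$. Moreover, $\tilde h(U)\to\tilde h(S)$ uniformly, with supports in a fixed compact set. So $\phi$ contradicts (P3).
\item[(b)] $x_\ell\to-\infty$ and $x_\ell+\ell\to\infty$. Near $x_\ell$, \eqref{e:tail} and \eqref{e:US} give $U(x)/\eta=\e^{\rho(x+\ell)}(\cos(k_mx+\theta)+o(1))$. So $q_\ell(x_\ell+\cdot)\to b$ locally in measure. The limit weight is $\e^{-\alpha x}$, and $\phi$ contradicts Lemma~\ref{l:lin}(i).
\item[(c)] $x_\ell+\ell$ is bounded. By \eqref{e:Uleft} the limit coefficient is $f_0'(Y_-)$. The limit weight is $\omega_{\gamma,\alpha}\le\omega_{\gamma,\beta}$, and $\phi$ contradicts the definition of a half-front.
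\item[(d)] $x_\ell+\ell\to-\infty$. By \eqref{e:Uleft} the limit coefficient is $f_0'(u_-)$. The limit weight is $\e^{-\gamma x}$, and $\phi$ contradicts Lemma~\ref{l:lin}(i).
\end{enumerate}
The claim follows. Lemma~\ref{l:solve} now provides a zero $(w,h_\eta,\nu)$ of $N_\ell$ in the ball, and the corresponding $U=U_\eta$ satisfies (i) and (ii).

In case (iii), $N_\ell$ maps odd $w$, odd $h$ and $\nu=0$ to odd functions. At such points $q_\ell$ is even, and odd $\phi$ are orthogonal to $\chi$ and to $\tilde h(U)$ for even $\tilde h$. Hence the lower bound holds for the restricted map as well, and we apply Lemma~\ref{l:solve} to that map.

\item \emph{The parameter $\nu$ vanishes.} We have $U_\eta=\Lambda F$ with $F=f_\eta(U_\eta)+\nu\chi$. For small $\eta$, we have $f_\eta=\eta f_0(\cdot/\eta)$ between $\eta u_-$ and $\eta u_+$. So $F$ has the limits $\eta u_\pm$, and integrating \eqref{e:Q} over $\R$ gives
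\[
\tfrac12\eta^2(u_+^2-u_-^2)=\eta^2\int_{u_-}^{u_+}f_0(u)\dd u+\nu\int\chi U_\eta' .
\]
Since $\int\chi U_\eta'\to\int\chi S'\ne0$, \eqref{e:bal} implies $\nu=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{c:all}
For all $n\ge1$ and all $b\in(1,b_n)$ there is an $n$-pulse with slope $b$.
\end{corollary}

\begin{proof}
Let $(f_*,S)$ be an $n$-pulse with slope $b$, and let $b'<b$ be such that both slopes lie in one interval $B$ from Lemma~\ref{l:small}. Choose an odd $f_0$ with $uf_0''\ge0$, with $f_0'=b'$ near $0$, and with $f_0'=b$ outside a compact set. Apply Proposition~\ref{p:glue} with $u_\pm=0$.

For small $\eta$, the pair $(f_\eta,U_\eta)$ is an $n$-pulse with slope $b'$, with $\alpha=\gamma$ and the same $\calX$ and $\chi$. Indeed, (P1) holds because $h_\eta$ is small and supported in a fixed compact subset of $\{f_*''\ne0\}$. Properties (P2) and (P3) follow from (i), (ii) and (iii).

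By compactness, any slope in $(1,b_n)$ is reached in finitely many such steps from a pulse of Proposition~\ref{p:core}.
\end{proof}

\subsection{Existence of fronts}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be the normalised force. Choose $K>1$ such that $[-K,K]$ contains the interval corresponding to $I$ and, in the concave-convex case, the turning point. Let $\xi$ be a smooth even cut-off function that equals $1$ on $[-K,K]$ and is non-increasing in $|u|$. Choose $b>1$ larger than $f'$ on the support of $\xi$, and define $f_0$ by
\[
f_0(0)=f(0),\qquad f_0'=\xi f'+(1-\xi)b .
\]
Then $f_0=f$ on $[-K,K]$, and \eqref{e:bal} holds for $u_\pm=\pm1$ because $g(1)=0$. The force $f_0$ inherits from $f$ the sign of the first derivative, and it is odd if $f$ is. Since $f_0''=\xi f''-\xi'(b-f')$, it is concave-convex if $f$ is.

By Proposition~\ref{p:large}, $f_0$ is $n$-admissible at $\pm1$ for some $n$. Corollary~\ref{c:all} provides an $n$-pulse with slope $b$, and Proposition~\ref{p:glue} applies. The function $U=U_\eta/\eta$ has the limits $\pm1$ and solves \eqref{e:front} with the force $f_0+d$, where
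\[
d(u)=\eta^{-1}(f_*+h_\eta)(\eta u)-bu .
\]
For small $\eta$ we have $d=0$ on $[-K,K]$, $d'\ge0$ and $ud''\ge0$. Moreover, $\sup|U|>K$.

To obtain strict concave-convexity we mix in a little of $f$. For $h\in\calX$ write $\tilde h=h(\eta\,\cdot)/\eta$, and put
\[
\tilde f=(1-\tau)(f_0+d)+\tau f+\tilde h .
\]
This force equals $f$ on $[-K,K]$. With $\omega=\e^{\gamma|x|}$, the map
\[
(w,h,\nu,\tau)\mapsto(f_0+d)(U)+w-\tilde f(U+\Lambda w)-\nu\chi
\]
is therefore of class $C^1$ from a neighbourhood of the origin in $L^1_\omega\times\calX\times\R^2$ to $L^1_\omega$. It vanishes at the origin, and its derivative in $(w,h,\nu)$ is onto by Proposition~\ref{p:glue}(ii). In the odd case the same is true within odd functions, with $\nu=0$, as we see by taking odd parts. The implicit function theorem gives a small zero for each small $\tau>0$, and $\nu=0$ follows from \eqref{e:Q} as before. Thus $U+\Lambda w$ is a front for $\tilde f$. The function $d+\tilde h/(1-\tau)$ still has the properties listed for $d$. Hence $\tilde f$ inherits all the properties in the theorem, with the same turning point.

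We have produced one front whose range is not contained in $I$. Now repeat the construction with the new potential. In the $i$-th step use an interval that contains the previous interval, the ranges of all previous fronts, and $[-i,i]$. The potentials become stationary on each compact set. Their limit $\widetilde\Phi$ has the required properties and carries all these fronts, whose ranges are pairwise different.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
Carry out one step of the above construction for $f(u)=\frac12(u+u^3)$. We obtain an odd force $\tilde f$ with $\tilde f''(u)/u>0$ on $\R$, $\tilde f'(0)=\frac12$ and $\tilde f'(1)=2$, and an odd front $U$ with $U-\sgn\in L^1_\omega$.

Let $K_1>\sup|U|$, and let $X$ be the space of odd functions in $C^2([-K_1,K_1])$ that vanish at $1$. On odd $w\in L^1_\omega$ and $h\in X$, the map
\[
(w,h)\mapsto\tilde f(U)+w-(\tilde f+h)(U+\Lambda w)
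\]
is of class $C^1$ near the origin, with values in the odd functions of $L^1_\omega$. By construction, its derivative at the origin is onto even when $h$ is restricted to a certain finite dimensional subspace. Surjectivity is an open condition and polynomials are dense in $X$, so we may replace this subspace by a finite dimensional space $\mathcal P\subset X$ of polynomials. By the implicit function theorem, if $f_j-\tilde f\to0$ in $X$, then there are $\pi_j\to0$ in $\mathcal P$ such that $f_j+\pi_j$ has a front for large $j$.

Let $D$ bound the degrees in $\mathcal P$. Choose $\delta>0$ such that $\tilde f''(u)/u-\delta(1+u^2)^D$ is positive on $[-K_1,K_1]$, and let even polynomials $P_j$ converge uniformly to its square root. Define odd polynomials $f_j$ by
\[
f_j''(u)=u\big(\delta(1+u^2)^D+P_j(u)^2\big),\qquad f_j(1)=1 .
\]
Then $f_j-\tilde f\to0$ in $X$. For large $j$, the polynomial $\Phi':=f_j+\pi_j$ satisfies $\Phi'''(u)/u\geq\delta/2$ on all of $\R$, as well as $\Phi''(0)>0$ and $\Phi''(\pm1)>1$. Its front has speed $1$ and is therefore subsonic.
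\end{proof}

We conclude with a remark. The iteration in the proof of Theorem~\ref{t:main} need not treat the same shock in each step. In the $i$-th step, select a countable dense set among the conservative shocks with $r_\pm$ in the current interval; these remain conservative in all later steps. Arrange the iteration so that each selected shock is treated infinitely often. The result is a single potential, equal to $\Phi$ on $I$ and inheriting the first two properties of the theorem, for which a dense set of its conservative shocks is realised by infinitely many fronts each. In the concave-convex case this includes subsonic fronts with arbitrarily small jumps. There is no conflict with \cite{Ioo00}, since their profiles are not small.

\section{Qualitative properties of fronts}\label{s:qual}

In this section we prove Theorem~\ref{t:mono}, so the normalised force $f\in C^1$ is strictly increasing. Testing the equation with the derivative of the force, as in the next lemma, is the classical way to determine the speed of bistable fronts; compare \cite{EM93}.

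\begin{lemma}\label{l:sub}
Let $\bar U$ be continuous and non-decreasing with limits $-1$ and $M$. Put $\bar F=f(\bar U)$ and suppose $\bar U\le\Lambda\bar F$. If $g(f(M))\ge0$, then $\bar U=\Lambda\bar F$ on the support of the measure $\mathrm d\bar F$.
\end{lemma}

\begin{proof}
The function $\Lambda\bar F-\bar F$ is the convolution of $\mathrm d\bar F$ with a bounded odd function. Hence $\int(\Lambda\bar F-\bar F)\dd\bar F=0$, and
\[
0\le\int(\Lambda\bar F-\bar U)\dd\bar F=\tfrac12\big(f(M)^2-1\big)-\int_{-1}^Muf'(u)\dd u=\tfrac12g'(M)^2-g(M).
\]
Since $f(M)=M-g'(M)$ and $g''\le1$, we have $g(f(M))\le g(M)-\frac12g'(M)^2$. So the integral vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
\begin{enumerate}
\item \emph{Overshoot.} Let $U$ be any front, and put $F=f(U)$ and $M=\sup U\ge1$. We show that $g(f(M))\ge0$ implies $U'>0$. The function $\bar U(x)=\sup_{y\le x}U(y)$ satisfies the assumptions of Lemma~\ref{l:sub}, because $U(y)\le\Lambda\bar F(y)\le\Lambda\bar F(x)$ for $y\le x$.

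Let $x$ lie in the support of $\mathrm d\bar F$. Since $\bar U$ is locally constant where $\bar U>U$, we have $U(x)=\bar U(x)=\Lambda\bar F(x)$. So the non-negative $C^1$-function $\Lambda\bar F-U=\Lambda(\bar F-F)$ vanishes at $x$. This gives $\bar U=U$ near $x$ and $U'(x)=(\Lambda\bar F)'(x)>0$. The support is therefore open, closed and non-empty, and $U'>0$ on $\R$.

Consequently, a non-monotone front has $g(f(M))<0$, which forces $M>1$ and $f(M)>1$. The same argument applies to $-U(-\,\cdot)$ and the force $-f(-\,\cdot)$. This proves the third assertion. It also shows that monotone fronts satisfy $U'>0$.

\item \emph{Uniqueness.} Let $U_1$ and $U_2$ be monotone fronts, shifted so that they agree at one point. The function $\bar U=\max\{U_1,U_2\}$ is strictly increasing, and Lemma~\ref{l:sub} with $M=1$ gives $\bar U=\Lambda\bar F$ on $\R$. At a point $x$ with $U_1(x)=U_2(x)$ we thus have $\Lambda(\bar F-f(U_i))(x)=0$ for $i=1,2$. Hence $U_1=\bar U=U_2$ near $x$, and $U_1=U_2$ by connectedness.

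\item \emph{Necessity of the area condition.} Integrating \eqref{e:Q} from $-\infty$ shows that each front satisfies
\begin{equation}\label{e:first}
g(U)=\tfrac12U^2-\calQ[F].
\end{equation}
Since $U(x)=\iint_{T_x}(F(y)+F(z))\dd y\dd z$, this can be written as
\[
g(U(x))=\tfrac12\big(U(x)-F(x)\big)^2+\iint_{T_x}\big(F(x)-F(y)\big)\big(F(z)-F(x)\big)\dd y\dd z .
\]
For a monotone front, $F$ is strictly increasing and the right hand side is positive. Thus $g>0$ on $(-1,1)$.

\item \emph{Sufficiency.} In normalised form, the existence theorem in \cite[\S3]{HR10b} states the following. If $f\in C^1([-1,1])$ satisfies $f'\ge0$, $f(\pm1)=\pm1$, $f'(\pm1)<1$, $g(1)=0$ and $g>0$ on $(-1,1)$, then \eqref{e:front} has a non-decreasing solution with limits $\pm1$.

The area condition alone implies $f'(\pm1)\le1$. So that theorem applies to
\[
f_j(u)=(1-\tfrac1j)f(u)+\tfrac1{2j}(3u-u^3),\qquad g_j(u)=(1-\tfrac1j)g(u)+\tfrac1{8j}(1-u^2)^2 ,
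\]
and yields fronts $U_j$, which we shift so that $U_j(0)=0$. They are uniformly Lipschitz by \eqref{e:der}. A subsequence converges locally uniformly to a non-decreasing solution $U$ of \eqref{e:front} that also satisfies \eqref{e:first}. Its limits satisfy $-1\le u_-\le0\le u_+\le1$ and $f(u_\pm)=u_\pm$, and \eqref{e:first} gives $g(u_\pm)=0$. The area condition implies $u_\pm=\pm1$.\qedhere
\end{enumerate}
\end{proof}

Finally we verify the signs of $\Psi$ stated in the introduction. Since $g(\pm1)=g'(\pm1)=0$, Rolle's theorem gives a zero of $g'$ and two zeros of $g''=1-f'$ in $(-1,1)$. If $f$ is strictly convex-concave, then $g''$ has no other zeros and is negative only between these two. Hence $g>0$ on $\R\setminus\{\pm1\}$, and by Theorem~\ref{t:mono} the monotone front exists and is the only front. If $f$ is strictly concave-convex, all signs are reversed and there is no monotone front.

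\end{document}
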